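\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\cOO}{\mathcal{O}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\GL}{\mathrm{GL}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\par\nopagebreak\noindent}

\begin{document}

\title{Linear manifolds in the generic stratum of one-forms:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the trichotomy stated by M\"oller for algebraic
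linear submanifolds of the generic stratum of holomorphic one-forms. Such a
manifold, if its dimension is at least two, is the stratum, is the
hyperelliptic locus, or has only Jacobians with extra endomorphisms. The
linear equations may have complex coefficients.

The Lang--N\'eron theorem shows that, in the absence of extra endomorphisms,
the equations are satisfied by every holomorphic one-form on the curve. One
differentiation then leads to the case of equality in Clifford's theorem.
\end{abstract}
\maketitle

\section*{Introduction}

Let $g\geq 2$ and let $S=\Omega M_g(1,\ldots,1)$ be the space of pairs
$(X,\omega)$, where $X$ is a curve of genus $g$ and $\omega$ is a holomorphic
one-form with simple zeros. The periods of $\omega$ relative to its zeros are
local coordinates on $S$. A submanifold has a \emph{linear structure} if it is
locally cut out by homogeneous linear equations in these coordinates.
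Closures of $\GL_2^+(\RR)$-orbits are cut out by such equations with real
coefficients (\cite{EMM15}) and are algebraic (\cite{Fi16b}). Here, as in
\cite{Mo08}, the coefficients may be complex. We prove the main result of
that paper (\cite{Mo08} Theorem~4.1).

\medskip\noindent
{\bf Theorem~\ref{main}.}
Let $B\subset S$ be a closed connected algebraic submanifold with linear
structure, other than a punctured line $\{(X,\lambda\omega):\lambda\in\CC^*\}$.
Then one of the following holds.
\begin{itemize}
\item[(i)] $B=S$.
\item[(ii)] $g\geq 3$ and $B$ consists of all $(X,\omega)\in S$ with $X$
hyperelliptic.
\item[(iii)] $\End(\Jac X)\neq\ZZ$ for every $(X,\omega)\in B$.
\end{itemize}

\medskip
The punctured lines have to be set aside, since they are linear and a very
general Jacobian has endomorphism ring $\ZZ$. They are not mentioned in the
original statement, but they are noted in \cite{Mo08} Remark~6.3 and excluded
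in Definition~6.4 there.

The argument of \cite{Mo08} describes the tangent bundle of $S$ as a
hypercohomology sheaf, identifies a map between cotangent bundles with the
multiplication of one-forms, and applies M.~Noether's theorem. Mirzakhani and
Wright report that it has a gap, an unjustified surjectivity claim
(\cite{MiWr18}, introduction). They prove the result for real coefficients,
and in every stratum (\cite{MiWr18} Theorem~1.2). Their proof is an induction
using cylinder deformations, the boundary theory of orbit closures and the
classification of marked points, combined with the Hodge theory of
\cite{Fi16a}. We do not know of an earlier complete proof for complex
coefficients.

The proof below needs no deformation theory beyond period coordinates, and no
dynamics, degenerations or mixed Hodge theory. An equation of $B$ is a
relative cycle $\gamma$ with $\int_\gamma\omega=0$ along $B$. If (iii) fails,
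the monodromy on $H_1(X,\CC)$ is irreducible, and this makes $\gamma$
single-valued once the zeros are numbered. A single-valued rational cycle
defines an infinitely divisible section of the family of Jacobians, which must
vanish. Hence $\int_\gamma\eta=0$ for \emph{all} holomorphic one-forms $\eta$.
Differentiating this identity on a fixed curve splits the divisor of $\omega$
into two parts that attain Clifford's bound.

Several ingredients have appeared before. The use of Deligne's decomposition
in Lemma~\ref{irreducible} follows \cite{Mo08} Lemma~4.2. The divisibility
argument in Lemma~\ref{vanishing} is known from the study of abelian
logarithms, see \cite{DoTr24} Section~3. It takes the place of the torsion and
splitting theorems of \cite{Mo06} and \cite{Fi16b}. The closest recent work is
that of Yang. The derivative in Lemma~\ref{derivative} and the last step of
Lemma~\ref{fiber} are found in \cite{Ya26} Propositions~2.4 and~2.5, where
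they are combined with Filip's splitting theorem to bound the rank of an orbit
closure. Finally, the equality $V=V^\perp$ in Lemma~\ref{split} is the
classical self-association of hyperplane sections of a canonical curve (see
\cite{EiPo00}), and splitting $V$ by a diagonal matrix that preserves it is a
standard device for linear codes.

Section~\ref{setup} fixes notation and states the results we quote.
Section~\ref{fixedcurve} contains two computations on a single curve and
Section~\ref{examples} two examples. The theorem is proved in
Section~\ref{proof}.

\section{Linear structures and their equations}\label{setup}

\head{The generic stratum.}
We write $\Omega(X)$ for the space of holomorphic one-forms on $X$, we put
$n=2g-2$, and we let $p:S\to M_g$ be the forgetful map. Being open in the
Hodge bundle, $S$ is irreducible of dimension $4g-3$.

We work on the finite unramified cover of the orbifold $S$ given by a level
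structure (of level at least three) and a numbering $Z=\{z_1,\ldots,z_n\}$ of
the zeros of $\omega$. This cover is a smooth quasi-projective variety. It
carries a universal curve, of which the $z_i$ are algebraic sections. We
replace $B$ by a connected component of its preimage and keep the letters $S$
and $B$. The alternatives of the theorem refer to the image of $B$ in the
original stratum, which is closed and has the same dimension.

\head{Equations.}
The exact sequences
$$0\to H_1(X,\CC)\to H_1(X,Z;\CC)\xrightarrow{\ \partial\ }
\Bigl\{\textstyle\sum c_iz_i:\ \sum c_i=0\Bigr\}\to 0$$
form an exact sequence of local systems on $B$, defined over $\ZZ$. We call
the first two $\VV$ and $\widetilde\VV$. The third is constant.

The period coordinates (\cite{Ve90}) send $(X,\omega)$ to the functional
$\gamma\mapsto\int_\gamma\omega$ on $H_1(X,Z;\CC)$. If $B$ has a linear
structure, they identify a neighborhood of $b\in B$ in $B$ with an open subset
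of a complex vector subspace, which is also the tangent space $T_bB$. Let
$\EE_b\subset H_1(X,Z;\CC)$ be the annihilator of this subspace. These spaces
form a local subsystem $\EE\subset\widetilde\VV$, the \emph{equations} of $B$,
and $\rank\EE=\codim B$.

\head{Three classical theorems.}
Besides the Abel--Jacobi description of the Jacobian and Torelli's theorem, we
use the following.

\begin{Thm}[Deligne, \cite{De87} 1.12 and Proposition~1.13]\label{deligne}
A polarizable complex variation of Hodge structures on a smooth connected
quasi-projective variety decomposes as $\bigoplus_j\LL_j\otimes W_j$. Here the
$\LL_j$ are pairwise non-isomorphic irreducible local systems carrying complex
variations of Hodge structures, the $W_j$ are non-zero constant graded vector
spaces, and the Hodge grading is the sum of the tensor product gradings.
\end{Thm}

\begin{Thm}[Lang--N\'eron, \cite{LaNe59} Theorem~1]\label{langneron}
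Let $J\to B$ be an abelian scheme over a smooth connected complex variety. If
the local system with fibers $H_1(J_b,\CC)$ has no non-zero global flat
section, then the group $J(B)$ of algebraic sections is finitely generated.
\end{Thm}

The usual hypothesis is that no constant abelian variety maps non-trivially to
the generic fiber of $J$ over $\CC(B)$. It follows from ours: such a map would
give a non-zero flat section over a dense Zariski open set $U\subset B$, and
$\pi_1(U)\to\pi_1(B)$ is surjective.

\begin{Thm}[Clifford, \cite{Ha77} Theorem~IV.5.4]\label{clifford}
An effective special divisor $D$ on $X$ with $0<\deg D<2g-2$ satisfies
$\dim|D|\leq\frac12\deg D$. If equality holds, then $X$ is hyperelliptic and
$D$ is a sum of fibers of the double cover $X\to\PP^1$.
\end{Thm}

\section{Moving the one-form on a fixed curve}\label{fixedcurve}

Fix $(X,\omega)\in S$ and choose a coordinate $u_i$ centered at $z_i$ such that
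$\omega=u_i\,du_i$. For $\eta\in\Omega(X)$ let $\eta_i\in\CC$ be the value of
$\eta/du_i$ at $z_i$. All the $\eta_i$ vanish if and only if
$\eta\in\CC\omega$. The residue theorem applied to $\xi\eta/\omega$ gives
\begin{equation}\label{residue}
\sum_i\xi_i\eta_i=0\qquad\text{for all }\xi,\eta\in\Omega(X).
\end{equation}

\begin{Lemma}\label{derivative}
Let $\xi,\eta\in\Omega(X)$ and let $\gamma\in H_1(X,Z;\CC)$ have boundary
$\sum c_iz_i$. Let $\gamma_t$ be the parallel transport of $\gamma$ along the
path $(X,\omega+t\xi)$ in $S$, for small $t$. Then
\begin{equation}\label{variation}
\frac{d}{dt}\Big|_{t=0}\int_{\gamma_t}\eta=-\sum_i c_i\xi_i\eta_i .
\end{equation}
In period coordinates, the velocity of the path at $t=0$ is the functional
$\gamma\mapsto\int_\gamma\xi$.
\end{Lemma}

\begin{proof}
The zero of $\omega+t\xi$ near $z_i$ has coordinate $u_i=-t\xi_i+O(t^2)$. The
cycle $\gamma_t$ is obtained from $\gamma$ by adding, for each $i$, the short
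path from $z_i$ to this zero with coefficient $c_i$. This proves
\eqref{variation}. For $\eta=\omega$ the right hand side vanishes, so the
derivative of $\int_{\gamma_t}(\omega+t\xi)$ at $t=0$ is $\int_\gamma\xi$.
\end{proof}

\begin{Lemma}\label{split}
Suppose that $c_1,\ldots,c_n\in\CC$ are not all equal and that
$\sum_i c_i\xi_i\eta_i=0$ for all $\xi,\eta\in\Omega(X)$. Then $X$ is
hyperelliptic and $\sum c_iz_i$ is invariant under the hyperelliptic
involution.
\end{Lemma}

\begin{proof}
Let $V\subset\CC^n$ be the image of $\Omega(X)$ under
$\eta\mapsto(\eta_1,\ldots,\eta_n)$. It has dimension $g-1=n/2$, so
\eqref{residue} says that $V=V^\perp$ for the standard bilinear form. By
hypothesis the matrix $C=\diag(c_1,\ldots,c_n)$ maps $V$ into $V^\perp=V$.

Let $a$ be one of the $c_i$, and put $D=\sum_{c_i=a}z_i$ and
$D'=\sum_{c_i\neq a}z_i$. Both divisors are non-zero, and both are special
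since $D+D'$ is the divisor of $\omega$. The projection of $\CC^n$ to the
coordinates in $D$ is a polynomial in $C$ and hence preserves $V$. Thus
$V=V_D\oplus V_{D'}$, where the summands consist of the vectors of $V$
supported on $D$ and on $D'$. The preimage of $V_D$ in $\Omega(X)$ is the space
of forms vanishing on $D'$, that is $H^0(X,\cOO_X(D))\cdot\omega$. So
$\dim V_D=\dim|D|$, and likewise for $D'$. Therefore
$$\dim|D|+\dim|D'|=g-1=\tfrac12\deg D+\tfrac12\deg D'.$$
By Theorem~\ref{clifford} both divisors attain Clifford's bound. Hence $X$ is
hyperelliptic and $D$ is invariant under the involution. This holds for every
choice of $a$.
\end{proof}

\section{Two examples}\label{examples}

\head{The hyperelliptic locus.}
Hyperelliptic curves form an irreducible closed subvariety of $M_g$ of
dimension $2g-1$. Its preimage $\mathcal H$ in the original stratum is
therefore irreducible of codimension $g-2$. For $(X,\omega)\in\mathcal H$, the
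hyperelliptic involution $\iota$ exchanges the zeros of $\omega$ in $g-1$
pairs. So the $\iota$-invariant sums $\sum c_iz_i$ with $\sum c_i=0$ form a
space of dimension $g-2$. As $\iota$ acts by $-1$ on $H_1(X,\CC)$ and on
$\Omega(X)$, the $\iota$-invariant relative cycles give $g-2$ independent
linear equations, which cut out $\mathcal H$ locally. Every holomorphic
one-form on $X$ satisfies these equations. This is the property that we will
establish for $B$.

\head{Submanifolds of a fiber.}
Scaling $\omega$ scales its periods. Hence the closed connected
one-dimensional submanifolds with linear structure are exactly the punctured
lines. A fiber of $p$ contains no others.

\begin{Lemma}\label{fiber}
If $B$ has a linear structure and $p(B)$ is a point, then $B$ is a punctured
line.
\end{Lemma}

\begin{proof}
Let $v$ be tangent to $B$ at $(X,\omega)$. In period coordinates, the straight
path through this point with velocity $v$ lies in $B$ for small $t$. It
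consists of one-forms on $X$, and these are determined by their absolute
periods. So the path is $(X,\omega+t\xi)$ for some $\xi\in\Omega(X)$. Its
velocity is constant, so by Lemma~\ref{derivative}, applied at each $t$, the
integral $\int_{\gamma_t}\xi$ is constant for every $\gamma$. By
\eqref{variation} we get $\sum c_i\xi_i^2=0$ whenever $\sum c_i=0$. Thus the
$\xi_i^2$ are all equal, and by \eqref{residue} they vanish. Hence
$\xi\in\CC\omega$ and $\dim B=1$.
\end{proof}

\section{Linear equations and the family of Jacobians}\label{proof}

We now turn to the main result.

\begin{Thm}\label{main}
Let $B\subset S$ be a closed connected algebraic submanifold with linear
structure, other than a punctured line. Then one of the following holds.
\begin{itemize}
\item[(i)] $B=S$.
\item[(ii)] $g\geq 3$ and $B$ is the hyperelliptic locus $\mathcal H$.
\item[(iii)] $\End(\Jac X)\neq\ZZ$ for every $(X,\omega)\in B$.
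\end{itemize}
\end{Thm}

Algebraicity enters through the next two lemmas. Neither of them uses the
linear structure.

\begin{Lemma}\label{irreducible}
Suppose that $p(B)$ is not a point and that $\End(\Jac X)=\ZZ$ for some
$(X,\omega)\in B$. Then the complex local system $\VV$ is irreducible.
\end{Lemma}

\begin{proof}
Write $\VV=\bigoplus_j\LL_j\otimes W_j$ as in Theorem~\ref{deligne}, and let
$A$ be the endomorphism algebra of the rational local system $\VV_\QQ$. By
Schur's lemma $A\otimes\CC=\prod_j\End(W_j)$. An element of $A$ that preserves
the Hodge grading restricts to an element of $\End(\Jac X)\otimes\QQ=\QQ$, so
it is a rational scalar. This applies to the center of $A$, which acts by
scalars on each summand. Hence $A\otimes\CC$ has center $\CC$, and there is a
single summand $\VV=\LL\otimes W$.

The Hodge grading of $\VV$ has only two non-zero degrees, so $\LL$ or $W$ is
concentrated in one degree. If $\LL$ were, the Hodge grading of $\VV$ would be
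flat, and $p(B)$ would be a point by Torelli's theorem. So $W$ is concentrated
in one degree and all of $A$ preserves the Hodge grading. Hence $A=\QQ$ and
$\dim W=1$.
\end{proof}

\begin{Lemma}\label{vanishing}
Suppose that $\VV$ is irreducible, and let $\gamma$ be a global flat section of
$\widetilde\VV$. Then $\int_\gamma\eta=0$ for all $(X,\omega)\in B$ and all
$\eta\in\Omega(X)$.
\end{Lemma}

\begin{proof}
The monodromy is defined over $\QQ$, so its invariants are spanned by rational
ones, and we may assume that $\gamma$ is rational. Let $J\to B$ be the family
of Jacobians $\Omega(X)^\vee/H_1(X,\ZZ)$. The functional $\int_\gamma$ defines
a continuous section $s_\gamma$ of $J$.

This section is algebraic. Indeed, choose $m\geq1$ such that $m\gamma$ is
integral. Then $ms_\gamma$ is the class of the divisor $\partial(m\gamma)$, a
fixed integral combination of the $z_i$, so $ms_\gamma$ is algebraic. Its
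preimage under multiplication by $m$ is a finite \'etale cover of $B$. The
image of $s_\gamma$ is a connected component of this cover, hence an algebraic
subvariety, and it maps isomorphically to $B$.

The same applies to $r\gamma$ for every $r\in\QQ$, and we obtain a homomorphism
$$\QQ\to J(B),\qquad r\mapsto s_{r\gamma}.$$
Since $\VV$ is irreducible of rank $2g>1$, it has no non-zero global flat
section, and $J(B)$ is finitely generated by Theorem~\ref{langneron}. A
finitely generated abelian group has no non-zero divisible subgroup, so the
homomorphism is zero. Thus, at each point of $B$, all rational multiples of
$\int_\gamma$ lie in the lattice $H_1(X,\ZZ)\subset\Omega(X)^\vee$. This forces
$\int_\gamma=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume that (i) and (iii) both fail. Then $\EE\neq0$, and $\VV$ is irreducible
by Lemmas~\ref{fiber} and~\ref{irreducible}. Since $\omega$ has a non-zero
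absolute period, $\EE\cap\VV$ is a proper subsystem of $\VV$, hence zero. So
$\partial$ embeds $\EE$ into a constant local system, and every element of
$\EE_b$ extends to a global flat section. Lemma~\ref{vanishing} gives
\begin{equation}\label{allforms}
\int_\gamma\eta=0\qquad\text{for all } b=(X,\omega)\in B,\quad
\gamma\in\EE_b,\quad \eta\in\Omega(X).
\end{equation}

By the last assertion of Lemma~\ref{derivative}, this means that at every point
of $B$ the tangent space to the fiber of $p$ is contained in the tangent space
to $B$. Fix $b=(X,\omega)\in B$ and $\xi\in\Omega(X)$. Extend $\xi$ to a
constant vertical vector field in a local trivialization of the Hodge bundle.
This field is tangent to $B$ along $B$, so its integral curve
$(X,\omega+t\xi)$ stays in $B$ for small $t$.

Now let $0\neq\gamma\in\EE_b$ and $\partial\gamma=\sum c_iz_i$. Along this
curve $\gamma_t$ remains in $\EE$, so $\int_{\gamma_t}\eta=0$ by
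\eqref{allforms}. Differentiating, we obtain from \eqref{variation} that
$$\sum_i c_i\xi_i\eta_i=0\qquad\text{for all }\xi,\eta\in\Omega(X).$$
The $c_i$ have sum zero and do not all vanish, so they are not all equal. By
Lemma~\ref{split} the curve $X$ is hyperelliptic and $\partial\gamma$ is
$\iota$-invariant.

Since $b$ was arbitrary, $B\subset\mathcal H$. Moreover $\partial$ embeds
$\EE_b$ into the space of $\iota$-invariant sums $\sum c_iz_i$ with
$\sum c_i=0$. By Section~\ref{examples} this yields
$$1\leq\codim B=\rank\EE\leq g-2=\codim\mathcal H.$$
Hence $g\geq3$. As $B$ is closed and $\mathcal H$ is irreducible,
$B=\mathcal H$.
\end{proof}

\end{document}
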